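\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{example}[tm]{Example}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Mu}{\mathcal M}
\newcommand{\Ko}{\mathcal K}
\newcommand{\Fo}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Kac--Moody quantum groups: duality without a Haar weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

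\begin{abstract}
With every real symmetric matrix $h$ such that $h_{ii}>0$ and $|h_{ij}|<\pi/2$ we associate a separable $C^*$-bialgebra $A_h$. When $h$ symmetrizes a generalized Cartan matrix, $A_h$ integrates the Borel part of the corresponding Kac--Moody quantum group at $|q|=1$. We show that $A_h$ is always a Hopf $C^*$-algebra in the sense of Vaes and Van Daele, with cancellation, a bounded counit and a polar decomposition of the antipode, and that a unitary bicharacter puts it in duality with itself. Yet $A_h$ can have an invariant weight only if $(2h_{ij}/h_{ii})$ is a generalized Cartan matrix, and a Haar weight in the sense of Kustermans and Vaes only if this matrix is of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Haar weights enter the definition of a locally compact quantum group (LCQG) as a hypothesis \cite{KV}. For compact quantum groups, Woronowicz derived them from the cancellation laws \cite{Wcqg}. A derivation from elementary axioms in general has been a goal since the beginning of the theory; see \cite[Section 2]{VVD} and the introduction of \cite{MNW}.

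Several frameworks dispense with the weights. A manageable multiplicative unitary \cite{Wmu} supplies a regular representation, and thus a measure class, from the start. The Hopf $C^*$-algebras of Vaes and Van Daele \cite{VVD} are purely topological; the commutative ones with cancellation are exactly the locally compact groups. Kuznetsova \cite{Kuz} builds a duality out of unitary corepresentations, on a category of quantum semigroups with involution. She observes that the nonzero duals in her examples are all duals of LCQG. This raises the question whether natural quantum groups with a duality exist outside the class of LCQG.

We construct such quantum groups, one for every symmetrizable Kac--Moody algebra and every small value of the deformation parameter. More generally, let $h=(h_{ij})_{i,j\in I}$ be a finite real symmetric matrix with
\begin{equation}\label{small}
h_{ii}>0,\qquad |h_{ij}|<\pi/2\qquad(i,j\in I),
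\end{equation}
and put $a_{ij}=2h_{ij}/h_{ii}$. We define a $C^*$-algebra $A_h$, generated by a Cartan part and by unbounded positive elements $E_i$ with $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$. The results are the following.
\begin{itemize}
\item $A_h$ is a Hopf $C^*$-algebra with cancellation. It has a bounded counit, a unitary antipode and a scaling group, and a unitary bicharacter puts it in duality with itself (Theorem \ref{main}).
\item If $A_h$ has any invariant weight, then $(a_{ij})$ is a generalized Cartan matrix (Corollary \ref{cor-int}).
\item If $A_h$ has a Haar weight, then $(a_{ij})$ is the Cartan matrix of a finite-dimensional semisimple Lie algebra (Theorem \ref{finite}).
\end{itemize}
So Haar's theorem does not follow from the axioms in the first item, even taken together. They hold throughout an open set of matrices, while the Haar axiom forces the Killing--Cartan list.

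The closest earlier work concerns finite type. The positive quantum $ax+b$ semigroup of Woronowicz and Zakrzewski \cite{WZ} was found by Ip \cite{Ip} to be a quantum group. De Commer, Schrader, Shapiro and Voigt \cite{DSSV} treated type $A$, and De Commer, Janssens and Malfait \cite{DJM} all classical types. The latter attach operators $E_i$ to any word over a real Cartan datum, following Feigin's homomorphisms \cite{Be}, and obtain a LCQG from a reduced word for the longest element of the Weyl group. We use the same operators, and we take the rank one case as known. Our restrictions on $h$ have an algebraic precedent in Rosso's characterization of $U_q(\mathfrak n)$ by growth \cite{Ro}.

In infinite type there is no longest element, and we work with all words at once. The main new point is an estimate which does not depend on the word (Section \ref{sec-words}). It makes the resulting infinite-dimensional object locally compact. Integrality of $a_{ij}$ is proved by showing that otherwise a representation remembers its last letter. Finite type then comes from a Radford-type formula for the scaling group and Vinberg's criterion.

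We do not prove a converse to Theorem \ref{finite}; see Example \ref{ex-finite} for what is known. Nor does our result bear on the existence of Haar weights for manageable multiplicative unitaries.

\section{Definitions and notations}

We write $[X]$ for the closed linear span of $X$, $\Mu(A)$ for the multiplier algebra and $\Ko(H)$ for the compact operators. Tensor products of $C^*$-algebras are minimal, representations are nondegenerate, and $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$.

\begin{definition}
Let $\Delta:A\to\Mu(A\otimes A)$ be a nondegenerate coassociative $*$-homomorphism. It has \emph{cancellation} if
\[
[\Delta(A)(1\otimes A)]=[(A\otimes1)\Delta(A)]=A\otimes A.
\]
In this case $(A,\Delta)$ is a \emph{Hopf $C^*$-algebra} \cite{VVD} if the maps
\[
T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(a\otimes b)=(a\otimes1)\Delta(b)
\]
are injective on the Haagerup tensor product $A\otimes_{\rm h}A$.
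\end{definition}

\begin{definition}
An \emph{invariant weight} is a nonzero, densely defined, lower semicontinuous weight $\psi$ on $A$ such that $\psi((\id\otimes\omega)\Delta(x))=\psi(x)$ for all states $\omega$ and all $x\ge0$ with $\psi(x)<\infty$. It is a \emph{Haar weight} if it is also approximately KMS, that is, if its normal extension to $\pi_\psi(A)''$ is faithful \cite{KV}.
\end{definition}

We do not ask that $\psi$ be faithful on $A$. Our algebras will have a unitary antipode, so the choice of right rather than left invariance is immaterial.

\subsection{Weyl pairs}

Positive operators are self-adjoint and may have a kernel. We put $a[\xi]=\|a^{1/2}\xi\|^2\in[0,\infty]$, and $a\boxplus b$ is the form sum. For nonsingular positive $a,b$ we write
\[
\{a,b\}=\gamma\quad\text{if}\quad b^{\ii s}ab^{-\ii s}=e^{\gamma s}a\quad(s\in\R),
\]
and then set $a\star b=\exp(\log a+\log b)$. The bracket is antisymmetric, and additive with respect to $\star$. For $\xi\in D(a)\cap D(b)$,
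\begin{equation}\label{weyl}
(a\star b)[\xi]=a[b^{1/2}\xi]=e^{\ii\gamma/2}\langle a\xi,b\xi\rangle .
\end{equation}
This is a computation on Gaussian averages of the vectors $a^{\ii s}b^{\ii t}\xi$, which approximate $\xi$ in both graph norms.

For $\hbar>0$, Faddeev's function is
\[
\Phi(z)=\exp\Big(\frac14\int_{\R-\ii0}\frac{e^{\ii zs}\,ds}{s\sinh(\pi s)\sinh(\hbar s/2)}\Big),\qquad|\im z|<\pi+\hbar/2 .
\]
It has modulus one on $\R$, tends to $1$ at $-\infty$, and is asymptotic to a constant times $e^{-\ii x^2/2\hbar}$ at $+\infty$. We need the following standard identity \cite{Wexp,DSSV}:
\begin{equation}\label{dilog}
u\boxplus v=\Phi(x)\,v\,\Phi(x)^*\qquad\text{if }\{u,v\}=\hbar,\quad x=\log u-\log v .
\end{equation}
Put $F(r)=\overline{\Phi(\log r)}$ and $F(0)=1$.

\subsection{Rank one}

\begin{tm}[\cite{WZ,Ip,DSSV}]\label{rank1}
Let $E,K$ be an irreducible pair on $L^2(\R)$ with $\{E,K\}=\hbar$. The formulas $\Delta(K)=K\otimes K$ and $\Delta(E)=E\otimes1\boxplus K\otimes E$ turn $B(L^2(\R))$ into a LCQG. Up to a unitary equivalence in the first leg, its modular multiplicative unitary is
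\[
X=F(E\otimes E)\exp(\ii\hbar^{-1}\log K\otimes\log K).
\]
In particular $(\id\otimes\Delta)X=X_{12}X_{13}$, and the reduced $C^*$-algebra is the closed span of the slices $(\omega\otimes\id)X$.
\end{tm}

Let $C_0(E)=\{f(E):f\in C_0([0,\infty))\}$ and $B=[C_0(E)C_0(\log K)]$. This is the crossed product $C_0([0,\infty))\rtimes\R$. Setting $E=0$ maps it onto $C_0(\log K)$, with kernel $\Ko(L^2(\R))$.

\begin{lm}
The reduced $C^*$-algebra $C$ in Theorem \ref{rank1} is equal to $B$.
\end{lm}
\begin{proof}
Conjugation by $E^{\ii t}\otimes1$ sends $X$ to $X(1\otimes K^{-\ii t})$, so $C=[C\,C_0(\log K)]$. The exponential factor of $X$ is a unitary on the Hilbert module $L^2(\R)\otimes C_0(\log K)$. Hence $C$ is spanned by the sets $f(E)C_0(\log K)$, where $f(r)=\int F(rr')g(r')\,dr'$ and $g\in L^1(\R_+)$. Such an $f$ is continuous, satisfies $f(0)=\int g$, and vanishes at infinity by the Riemann--Lebesgue lemma. So $C\subset B$, and $C$ maps onto $C_0(\log K)$. Finally, $C$ is irreducible and its commutators are compact, so it contains $\Ko(L^2(\R))$.
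\end{proof}

\subsection{Systems}

Fix $h$ satisfying \eqref{small}. Fix also a finite-dimensional real space $\hh$ with a nondegenerate symmetric form, and linearly independent $\alpha_i\in\hh$ with $(\alpha_i,\alpha_j)=h_{ij}$. One may take the Gram matrix $h$ if it is invertible, and $\left(\begin{smallmatrix}h&1\\1&0\end{smallmatrix}\right)$ in any case.

\begin{definition}
A \emph{system} is a continuous unitary representation $U$ of $\hh$ together with positive operators $E_i$, $i\in I$, such that
\[
U_\lambda E_iU_\lambda^*=e^{(\lambda,\alpha_i)}E_i .
\]
We define $K_i$ by $K_i^{\ii t}=U_{t\alpha_i}$.
\end{definition}

Identify $C^*(\hh)$ with $C_0(\hh)$ by $U_\lambda=e^{\ii(\lambda,\cdot)}$. Let $B_i=[C_0(E_i)C_0(\hh)]$ be the crossed product $C_0([0,\infty))\rtimes\hh$. A system is the same as a family of representations of the $B_i$ which agree on $C_0(\hh)$.

Since $\hh=\R\alpha_i\oplus\alpha_i^\perp$, we have $B_i=B\otimes C_0(\alpha_i^\perp)$, with $\hbar=h_{ii}$. So $B_i$ is the reduced $C^*$-algebra of a LCQG, in which the $U_\lambda$ are group-like. It is spanned by the slices of the unitary corepresentation
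\[
X_i=F_i(E_i\otimes E_i)\,\chi\in\Mu(B_i\otimes B_i),\qquad\chi(\lambda,\lambda')=e^{\ii(\lambda,\lambda')},
\]
where $F_i$ is the function $F$ for $\hbar=h_{ii}$. Note that $X_i$ is invariant under the flip.

Let $P:B_i\to C_0(\hh)$ be the map $E_i\mapsto0$, and put $\e_\lambda(x)=P(x)(\lambda)$. Then $\e=\e_0$ is the counit, because $(\id\otimes\e)X_i=1$. The translations $L_\lambda=(\e_\lambda\otimes\id)\Delta$ and $L'_\lambda=(\id\otimes\e_\lambda)\Delta$ are given by
\begin{equation}\label{transl}
L_\lambda(U_{\lambda'})=L'_\lambda(U_{\lambda'})=e^{\ii(\lambda,\lambda')}U_{\lambda'},\qquad
L_\lambda(E_i)=e^{(\lambda,\alpha_i)}E_i,\qquad L'_\lambda(E_i)=E_i .
\end{equation}
Indeed, the automorphisms defined by these formulas commute with $\Delta$ on the appropriate side, and their composition with $\e$ is $\e_\lambda$. In particular $L_\lambda L'_{-\lambda}=\Ad U_\lambda$.

The unitary antipode of $B_i$ sends $U_\lambda$ to $U_{-\lambda}$, and its scaling group fixes $U_\lambda$. Both preserve $\ker P$, which is the commutator ideal.

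The comultiplications of the $B_i$ define an associative tensor product of systems. By Theorem \ref{rank1} where $E_i$ is nonsingular, and by \eqref{transl} where it vanishes, the operators of $\pi\otimes\pi'$ are
\begin{equation}\label{tensor}
U_\lambda\otimes U_\lambda\qquad\text{and}\qquad E_i\otimes1\boxplus K_i\otimes E_i .
\end{equation}

\section{Words and a uniform estimate}\label{sec-words}

Let $\pi_i$ be the system on the GNS space $H_i$ of the Haar weight of $B_i$ in which $B_i$ acts in the standard way and $E_j=0$ for $j\ne i$. For a nonempty word $\bi=(i_1,\dots,i_N)$ put $\pi_\bi=\pi_{i_1}\otimes\dots\otimes\pi_{i_N}$, acting on $H_\bi$. Its \emph{letters} are the nonsingular positive operators
\[
y_k=K_{i_k}^{\otimes(k-1)}\otimes E_{i_k}\otimes1^{\otimes(N-k)} .
\]
With $J_i=\{k:i_k=i\}$, we have in $\pi_\bi$
\begin{equation}\label{letters}
E_i=\mathop{\boxplus}_{k\in J_i}y_k,\qquad\{y_k,y_l\}=h_{i_ki_l}\quad(k<l).
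\end{equation}
Only \eqref{letters} is used in this section, so the results also apply to any subfamily of the letters.

Call $f$ \emph{admissible} for a positive operator $E$ if $f(z)$ is a polynomial in $(1+z)^{-1}$, or if $E$ is nonsingular and $f(z)=z^{\ii t}$, $t\in\R$. Let $\|f\|$ be the supremum of $|f|$ on the half-plane $\re z>0$.

\begin{lm}\label{sector}
Let $Y$ be nonsingular and positive, with $\{y_l,Y\}=\gamma_l$ and $|\gamma_l|<\pi$ for all $l\in J_j$. If $f$ is admissible for $E_j$, then $Y[f(E_j)\xi]\le\|f\|^2\,Y[\xi]$ for all $\xi$.
\end{lm}
\begin{proof}
For $z$ in a neighbourhood of the strip $|\im z|\le1/2$, the form $\sum_{l\in J_j}e^{\gamma_lz}y_l[\,\cdot\,]$ is closed and sectorial, with vertex $0$, on the fixed domain $D(E_j^{1/2})$. The associated operators $E(z)$ are maximal accretive, and $(1+E(z))^{-1}$ is holomorphic in $z$ \cite[VII.4.2]{Kato}. For real $s$ we have $E(s)=Y^{\ii s}E_jY^{-\ii s}$.

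Let $f$ be a polynomial in $(1+z)^{-1}$. Von Neumann's inequality for the Cayley transform gives $\|f(E(z))\|\le\|f\|$. So $s\mapsto Y^{\ii s}f(E_j)Y^{-\ii s}$ has a holomorphic extension to the strip, bounded by $\|f\|$. Therefore $Y^{1/2}f(E_j)\supset f(E(-\ii/2))Y^{1/2}$, which is the claim.

The function $z^{\ii t}$ is a pointwise limit of such polynomials with the same bound: take Fej\'er means in the Cayley variable. The claim passes to the limit because $Y[\,\cdot\,]$ is lower semicontinuous.
\end{proof}

\begin{prop}\label{estimate}
In every word, $D(E_i)=\bigcap_{k\in J_i}D(y_k)$. If $f$ is admissible for $E_j$, then $f(E_j)$ preserves $D(E_i)$, and
\[
\|E_if(E_j)\xi\|\le\|f\|\,\|E_i\xi\|\qquad(\xi\in D(E_i)).
\]
\end{prop}
\begin{proof}
On the dense subspace $D_i=\bigcap_{k\in J_i}D(y_k)$ we have $E_i=\sum y_k$. By \eqref{weyl},
\begin{equation}\label{square}
\|E_i\xi\|^2=\sum_{k\in J_i}y_k^2[\xi]+2\cos(h_{ii}/2)\sum_{k,l\in J_i,\ k<l}(y_k\star y_l)[\xi]\qquad(\xi\in D_i).
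\end{equation}
All terms are nonnegative, so the restriction of $E_i$ to $D_i$ is closed.

By \eqref{small}, Lemma \ref{sector} applies to each $Y=y_k\star y_l$, including $Y=y_k^2$. In particular $(1+E_i)^{-1}D_i\subset D_i$. Thus $D_i$ is a core, and $D_i=D(E_i)$. Now apply the lemma to each term of \eqref{square}.
\end{proof}

\section{The Hopf $C^*$-algebra}

Let $\Pi=\bigoplus_\bi\pi_\bi$ be the sum over all words, acting on $H$. Each $B_i$ acts faithfully on $H$. Call a word \emph{full} if it contains every element of $I$.

\begin{definition}
We put
\[
A=A_h=[\,B_{i_1}\cdots B_{i_N}:(i_1,\dots,i_N)\text{ is full}\,]\subset B(H).
\]
\end{definition}

This is a separable $C^*$-algebra acting nondegenerately, and $B_i\subset\Mu(A)$.

\begin{tm}\label{main}
\begin{enumerate}
\item The inclusions $B_i\subset\Mu(A)$ are nondegenerate. There is a comultiplication $\Delta$ on $A$ which extends those of the $B_i$. It has cancellation and a bounded counit, and $\pi_i:A\to B_i$ is a surjective morphism of bialgebras.
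\item The unitary antipodes and scaling groups of the $B_i$ extend to an involutive $*$-anti-automorphism $R$ of $A$ which reverses $\Delta$, and a continuous group $\tau$ of automorphisms of $(A,\Delta)$ which commutes with $R$.
\item In a suitable faithful representation of $A$, $\Delta$ extends normally to $M=A''$, and there is a unitary $W\in M\bar\otimes M$ with
\[
W_{21}=W,\qquad(\id\otimes\Delta)W=W_{12}W_{13}.
\]
The map $\Fo(\omega)=(\omega\otimes\id)W$ is an isomorphism of the algebra $M_*$ onto a norm dense subalgebra of $A$. The antipode $S=R\tau_{-\ii/2}$ satisfies $S\Fo(\omega)=(\omega\otimes\id)(W^*)$.
\item $(A,\Delta)$ is a Hopf $C^*$-algebra.
\end{enumerate}
\end{tm}

\subsection{Comultiplication}

\begin{proof}[Proof of (1)]
Fix $i$, and let $\mathcal N$ be the norm closure of the right ideal of those $x\in B(H)$ for which $E_ix$ is everywhere defined and bounded. It contains $B_i$. It is stable under left multiplication by $\int g(\lambda)U_\lambda\,d\lambda$ for $g\in C_c(\hh)$. By Proposition \ref{estimate}, it is also stable under left multiplication by $(1+E_j)^{-1}$. Hence $B_j\mathcal N\subset\mathcal N$ for all $j$, and so $A\subset\mathcal N$.

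For $x\in\mathcal N$ we have $(1+E_i/n)^{-1}x\to x$ in norm. Since also $[C_0(\hh)A]=A$, we get $[B_iA]=A$. Thus every representation of $A$ gives a system and is determined by it.

The system $\Pi\otimes\Pi$ is a direct sum of words. It therefore defines a $*$-homomorphism $\Delta:A\to\Mu(A\otimes A)$ with $\Delta(x_1\cdots x_N)=\Delta(x_1)\cdots\Delta(x_N)$ for $x_k\in B_{i_k}$. Cancellation in $B_i$ gives
\[
[\Delta(B_i)(1\otimes A)]=[\Delta(B_i)(1\otimes B_iA)]=[(1\otimes A)(B_i\otimes1)].
\]
By induction on $N$,
\[
[\Delta(B_{i_1}\cdots B_{i_N})(1\otimes A)]=[B_{i_1}\cdots B_{i_N}\otimes A].
\]
The same argument works on the other side. So $\Delta$ has cancellation, and in particular is nondegenerate. It is coassociative because it is so on each $B_i$.

The representation $\pi_i$ is the identity on $B_i$ and is equal to $P$ on the other $B_j$. Hence it maps $A$ onto $B_i$ and intertwines the comultiplications. Through $\pi_i$, the maps $P$ and $\e_\lambda$ extend to $A$. Then $\e$ is a counit on $A$, and \eqref{transl} holds there.
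\end{proof}

\subsection{Antipode and duality}

\begin{proof}[Proof of (2)]
Given a system $\pi$, compose the representation of each $B_j$ with the scaling automorphism $\tau_t$ of $B_j$. This gives a system $\pi^t$. Compose it instead with the unitary antipode of $B_j$ and with transposition. This gives a system $\bar\pi$ on the conjugate space. We have $(\pi\otimes\sigma)^t=\pi^t\otimes\sigma^t$ and $\overline{\pi\otimes\sigma}\cong\bar\sigma\otimes\bar\pi$.

Both operations preserve the condition $E_j=0$, and both maps of $B_i$ are implemented on $H_i$. So $\pi_i^t\cong\pi_i\cong\bar\pi_i$, and therefore $\Pi^t\cong\Pi\cong\bar\Pi$. These equivalences define $\tau_t$ and $R$ on $A$. The stated properties are checked on products $x_1\cdots x_N$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\Pi_0$ be the sum of the $\pi_\bi$ over full words. The counit factors through each $\pi_\bi$, so $\Pi\otimes\pi_\bi$ is faithful. Hence $\Pi_0$ is faithful. Put $M=\Pi_0(A)''$. Since $\Pi_0\otimes\Pi_0$ is a sum of full words, $\Delta$ extends normally to $M$.

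Regard $X_i$ as an element of $\Mu(\Ko(H_i)\otimes A)$, and form the unitary corepresentations
\[
W_\bi=(X_{i_1})_{1,N+1}\cdots(X_{i_N})_{N,N+1}\in\Mu(\Ko(H_\bi)\otimes A).
\]
Put $X_{ij}=(\id\otimes\pi_j)X_i$. This is $X_i$ for $j=i$, and $\chi$ for $j\ne i$. Its flip is $X_{ji}$.

Now $(\id\otimes\pi_\bj)W_\bi$ is the ordered product $\prod_k\prod_lX_{i_kj_l}$, where $X_{i_kj_l}$ acts on leg $k$ of $H_\bi$ and leg $l$ of $H_\bj$. Factors which differ in both $k$ and $l$ commute, so the two products can be interchanged. Thus $(\id\otimes\pi_\bj)W_\bi$ is the flip of $(\id\otimes\pi_\bi)W_\bj$.

Let $W=\bigoplus_{\bi\text{ full}}(\id\otimes\Pi_0)W_\bi$. It is flip invariant and its second leg lies in $M$, so $W\in M\bar\otimes M$. By symmetry $(\Delta\otimes\id)W=W_{13}W_{23}$, so $\Fo$ is multiplicative.

The slice of $W_\bi$ by $\omega_1\otimes\dots\otimes\omega_N$ is $x_1\cdots x_N$, where $x_k=(\omega_k\otimes\id)X_{i_k}$. So $\Fo(M_*)$ is a dense subspace of $A$. As $\omega(\Fo\omega')=\omega'(\Fo\omega)$, the map $\Fo$ is injective.

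In $B_{i_k}$ we have $S(x_k)=(\omega_k\otimes\id)(X_{i_k}^*)$. Hence $S(x_1\cdots x_N)=S(x_N)\cdots S(x_1)$ is the corresponding slice of $W_\bi^*$. The formula for all $\omega$ follows because $S$ is closed.
\end{proof}

\begin{rem}
With $S$ restricted to $\Fo(M_*)$, the algebra $M$ is a quantum semigroup with involution \cite[Definition 2.2]{Kuz}. Indeed $S\Fo(\omega)=\Fo(\bar\omega)^*$, which gives the first three axioms. If $\omega\circ S$ is normal then $\Fo(\omega\circ S)=\Fo(\bar\omega)^*$, and the fourth axiom follows as in \cite[Section 5]{Kuz}. The duality in (3) is of reduced type. We make no claim about the universal dual $\widehat M$ of \cite{Kuz}.
\end{rem}

\subsection{The axiom of Vaes and Van Daele}

\begin{lm}\label{division}
Let $\sigma=\pi_\bi$ for a word $\bi$. Let $x_k\in\Mu(A)$ and $\xi_k\in H_\bi$ be sequences such that $\sum x_kx_k^*$ is bounded and $\sum\|\xi_k\|^2<\infty$. Suppose that
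\[
\sum_k(\Pi\otimes\sigma)(x_k)(\eta\otimes\xi_k)=0\qquad\text{for all }\eta\in H.
\]
Then $\sum_k\langle\xi_k,\zeta\rangle x_k=0$ for all $\zeta\in H_\bi$.
\end{lm}
\begin{proof}
First let $\sigma=\pi_i$. Let $V$ be the right regular multiplicative unitary of $B_i$, and put $z_k=(\Pi\otimes\pi_i)(x_k)$. As $\Pi\otimes\pi_i$ is contained in $\Pi$, we may replace $\Pi$ by it in the hypothesis. Since $(\Pi\otimes\pi_i\otimes\pi_i)(x_k)=V_{23}(z_k\otimes1)V_{23}^*$, we get
\[
\sum_k(z_k\otimes1)V_{23}^*(\eta\otimes\eta'\otimes\xi_k)=0\qquad(\eta\in H,\ \eta'\in H_i).
\]
Pairing the last leg with $\eta''$ gives
\begin{equation}\label{c}
\sum_kz_k(\eta\otimes c\,\xi_k)=0,\qquad\text{where }c^*=(\id\otimes\omega_{\eta'',\eta'})(\Sigma V)
\end{equation}
and $\Sigma$ is the flip. For any LCQG, the closed span of these slices of $\Sigma V$ is an irreducible $C^*$-algebra \cite[Section 2]{BSV}. The sum in \eqref{c} depends $\sigma$-weakly continuously on $c$, so it vanishes for all $c\in B(H_i)$. Taking $c$ of rank one yields $\sum\langle\xi_k,\zeta\rangle z_k=0$. This suffices, because $\Pi\otimes\pi_i$ is faithful.

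Next suppose that the lemma holds for $\sigma$ and $\sigma'$, and that its hypothesis holds for $\sigma\otimes\sigma'$. Write $\xi_k=\sum_l\xi_{kl}\otimes e_l$, with $(e_l)$ an orthonormal basis in the space of $\sigma'$. For a vector $e$ in that space put $x_{kl}=(\id\otimes\omega_{e_l,e}\circ\sigma')\Delta(x_k)$. Then $\sum x_{kl}x_{kl}^*$ is bounded, and
\[
\sum_{k,l}(\Pi\otimes\sigma)(x_{kl})(\eta\otimes\xi_{kl})=0.
\]
Hence $\sum_{k,l}\langle\xi_{kl},\zeta\rangle x_{kl}=0$ for all $\zeta$ and $e$. This is the hypothesis of the lemma for $\sigma'$, the elements $x_k$ and the vectors $\sum_l\langle\xi_{kl},\zeta\rangle e_l$. So $\sum\langle\xi_k,\zeta\otimes\zeta'\rangle x_k=0$ for all $\zeta,\zeta'$.
\end{proof}

\begin{proof}[Proof of (4)]
An element of $A\otimes_{\rm h}A$ has the form $\sum x_k\otimes x'_k$, with $\sum x_kx_k^*$ and $\sum x_k'^*x'_k$ norm convergent. Suppose that $T_1$ annihilates it. Apply Lemma \ref{division} to the vectors $\xi_k=\pi_\bi(x'_k)\xi$, for all $\bi$ and $\xi$. This shows that $\sum x_k\otimes x'_k=0$ in $A\otimes A$. The map $A\otimes_{\rm h}A\to A\otimes A$ is injective \cite[Section 1]{VVD}, so $T_1$ is injective.

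The flip composed with $R\otimes R$ sends $T_2(\sum x_k\otimes x_k')$ to $T_1(\sum R(x_k')\otimes R(x_k))$. So $T_2$ is injective too.
\end{proof}

\section{Invariant weights and integrality}

\begin{tm}\label{integral}
Suppose that $A$ has a representation $\pi\ne0$ such that $\pi\otimes\pi_l$ is equivalent to a multiple of $\pi$ for every $l\in I$. Then $-a_{ij}\in\{0,1,2,\dots\}$ for all $i\ne j$.
\end{tm}

Fix $i\ne j$ and put
\[
\hbar=h_{ii},\qquad\theta=h_{ij},\qquad m=-2\theta/\hbar=-a_{ij}.
\]
Assume that $m\notin\{0,1,2,\dots\}$. We shall build from $E_i$ and $E_j$ a sequence of forms which distinguishes a last factor $\pi_i$ from a last factor $\pi_j$.

Consider the positive function $G(x)=|\Phi(x-\ii\theta)|^2$, for which
\[
\log G(x)=\frac12\int_{\R-\ii0}\frac{\sinh(\theta s)\,e^{\ii xs}\,ds}{s\sinh(\pi s)\sinh(\hbar s/2)} .
\]
Choose a non-integer $\beta$ with $\max(m,0)<\beta<2\pi/\hbar$. Move the contour up across $0$, or down to $\im s=-\beta$. In the second case it crosses at most simple poles, at $-\ii,-2\ii,\dots$. This gives
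\begin{equation}\label{asymp}
\begin{aligned}
e^{-mx}G(x)&\to1&&(x\to+\infty),\\
G(x)&=1+\sum_{1\le d<\beta}g_de^{dx}+O(e^{\beta x})&&(x\to-\infty),
\end{aligned}
\end{equation}
where $d$ runs over integers. In particular $G(x)$ is comparable to $(1+e^x)^m$. The same comparison, with the corresponding exponent, holds uniformly when $\theta$ is replaced by a number between $0$ and $\theta$. Hence, for real $r$, the function $\Phi(z+r)/\Phi(z)$ is bounded on the strip between $\R$ and $\R-\ii\theta$.

By the assumption on $m$ we can define the polynomial
\[
p(z)=\sum_lp_lz^l=\prod_{0\le d<\beta}\frac{z-e^d}{e^m-e^d},\qquad p(e^m)=1 .
\]
For $n\ge0$ put
\[
\phi_n(x)=e^{mn}\,G(x)^{-1}\sum_lp_l\,G(x+l-n),\qquad\phi_n(-\infty)=0 .
\]
By \eqref{asymp}, $\sum p_lG(x+l)$ is $O(e^{mx})$ for $x\ge0$ and $O(e^{\beta x})$ for $x\le0$. Considering separately $x\ge n$, $0\le x\le n$ and $x\le0$, we obtain
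\begin{equation}\label{phin}
|\phi_n(x)|\le C\min\big(1,\ e^{(\beta-m)(\max(x,0)-n)}\big).
\end{equation}

For any system in which $E_i$ is nonsingular, set
\[
Q_r[\xi]=e^{mr/2}\,E_j\big[E_i^{-\ii r/\hbar}\xi\big],\qquad Z_n[\xi]=e^{mn}\sum_lp_l\,Q_{l-n}[\xi].
\]
The second expression is defined when all its terms are finite.

\begin{lm}\label{measure}
Consider a word which ends with $i$. Let $w$ be its last letter, and $E'$ the form sum of the other letters $y_l$, $l\in J_i$. For each $\xi\in D(E_j)$ there is a positive measure $\nu$ on $[-\infty,\infty)$, of mass $E_j[\xi]$, such that $Z_n[\xi]=\int\phi_n\,d\nu$. If also $\xi\in D(E')\cap D(w^{-1})$, then
\[
\int e^{x/2}\,d\nu\le\big(\|E'\xi\|+\|w^{-1}\xi\|\big)\,\|E_j\xi\| .
\]
\end{lm}
\begin{proof}
Fix $k\in J_j$, and put $y=y_k$ and $\eta=y^{1/2}\xi$. Let $u$ and $v$ be the form sums of the $y_l$, $l\in J_i$, over $l<k$ and $l>k$ respectively. Then $E_i=u\boxplus v$, $v\ge w$ and $\{y,v\}=\theta$.

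Suppose first that $u\ne0$. Then $\{u,v\}=\hbar$ and $\{u,y\}=\theta$. So $x=\log u-\log v$ satisfies
\[
v^{\ii s}xv^{-\ii s}=x+\hbar s,\qquad y^{\ii s}xy^{-\ii s}=x+2\theta s.
\]
By \eqref{dilog}, $E_i^{-\ii r/\hbar}=v^{-\ii r/\hbar}f(x)$ with $f(z)=\Phi(z+r)/\Phi(z)$. Since $f$ is bounded and holomorphic on the strip above, $y^{1/2}f(x)\supset f(x-\ii\theta)y^{1/2}$. Also $v^{\ii r/\hbar}yv^{-\ii r/\hbar}=e^{-mr/2}y$. Thus
\[
e^{mr/2}\,y\big[E_i^{-\ii r/\hbar}\xi\big]=\int\frac{G(x+r)}{G(x)}\,d\nu_k(x),
\]
where $\nu_k$ is the spectral measure of $x$ at $\eta$. If $u=0$, the same formula holds with $G(-\infty)=1$ and with $\nu_k$ the mass $\|\eta\|^2$ at $-\infty$. The measure $\nu=\sum_{k\in J_j}\nu_k$ has the first two properties.

For the last one, apply \eqref{weyl} to $e^{x/2}=u^{1/2}\star v^{-1/2}$, use $v^{-1}\le w^{-1}$, and then apply \eqref{weyl} to the letters:
\[
\int e^{x/2}d\nu_k\le\frac{E'[\eta]+w^{-1}[\eta]}2=\frac{\re\langle E'\xi+w^{-1}\xi,\ y_k\xi\rangle}{2\cos(\theta/2)} .
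\]
Sum over $k$, and note that $2\cos(\theta/2)>1$.
\end{proof}

\begin{lm}\label{last}
Let $\pi$ be any representation of $A$. In $\pi\otimes\pi_i$, the numbers $Z_n[\xi]$ are defined and tend to $0$, for every $\xi\in D(E_j)$.
\end{lm}
\begin{proof}
We first work in $\Pi\otimes\pi_i$. This is a sum of words ending with $i$, and $\mathcal D=A\otimes\Ko(H_i)$ acts faithfully on its space. Here $w=K_i\otimes E_i$ and $E'=E_i\otimes1$. From now on $E_i$ and $E_j$ denote the operators of the product system.

Bounded continuous functions of $E_j$ and of $E'$ are multipliers of $\mathcal D$. In every representation of $\mathcal D$, the operators $w$ and $E_i\ge w$ are nonsingular, by \eqref{tensor}. So they define nondegenerate homomorphisms $C_0((0,\infty))\to\Mu(\mathcal D)$. Hence $\Mu(\mathcal D)$ contains $E_i^{\ii t}$ and
\[
b=(1+E_j)^{-1},\qquad c=(1+E')^{-1}(1+w^{-1})^{-1}.
\]

By Proposition \ref{estimate}, $(1+E_j)E_i^{\ii t}b$ is bounded. Therefore $E_j^{1/2}E_i^{\ii t}b$ is the norm limit of $\min(E_j^{1/2},N)E_i^{\ii t}b$ as $N\to\infty$. So it belongs to $\Mu(\mathcal D)$, and its image in any representation of $\mathcal D$ is given by the same formula. Thus there are self-adjoint $z_n\in\Mu(\mathcal D)$ such that
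\[
\langle z_n\zeta,\zeta\rangle=Z_n[b\zeta]
\]
in every representation of $\mathcal D$. By Lemma \ref{measure} and \eqref{phin}, $\|z_n\|\le C$.

Still in $\Pi\otimes\pi_i$, let $\xi=bc\zeta$ with $\|\zeta\|\le1$. Clearly $E_j[\xi]\le1$ and $\|E_j\xi\|\le1$. Proposition \ref{estimate} gives $\|E'\xi\|\le\|E'c\zeta\|\le1$. Lemma \ref{sector}, applied twice with $Y=w^{-2}$, gives $\|w^{-1}\xi\|\le1$. By Lemma \ref{measure} and \eqref{phin},
\[
\|c^*z_nc\|\le3\sup_x\frac{|\phi_n(x)|}{1+e^{x/2}}\longrightarrow0 .
\]
In every representation of $\mathcal D$ the operator $c$ has dense range. So $z_n\to0$ weakly in $\pi\otimes\id$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}]
Let $\sigma=\pi\otimes\pi_i$. By hypothesis, $\sigma\otimes\pi_j$ is contained in a multiple of $\sigma$. So the conclusion of Lemma \ref{last} holds both for $\sigma$ and for $\sigma\otimes\pi_j$.

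The operators of $\sigma\otimes\pi_j$ are $E_i\otimes1$ and $E_j\otimes1\boxplus y$, where $y=K_j\otimes E_j$ is nonsingular. Choose a unit vector $\xi_1\in D(E_j)\cap D(K_j)$ in the space of $\sigma$, for instance by Gaussian averaging over $K_j^{\ii t}$. Choose a unit vector $\xi_2\in D(E_j)$ in $H_j$, and put $\xi=\xi_1\otimes\xi_2$. Since $E_i^{\ii r/\hbar}K_jE_i^{-\ii r/\hbar}=e^{mr/2}K_j$, we have
\[
Q_r[\xi]=Q_r[\xi_1]+e^{mr}y[\xi],\qquad\text{whence}\qquad Z_n[\xi]=Z_n[\xi_1]+y[\xi].
\]
Letting $n\to\infty$ gives $y[\xi]=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor-int}
If $A_h$ has an invariant weight, then $(a_{ij})$ is a generalized Cartan matrix. The same holds if $(A_h,\Delta)$ comes from a manageable multiplicative unitary.
\end{cor}
\begin{proof}
Let $(H_\psi,\pi,\Lambda)$ be the GNS triple of an invariant weight, and $(e_k)$ an orthonormal basis of $H_i$. As in \cite[Section 3]{KV}, invariance shows that
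\[
\mathcal U(\Lambda(x)\otimes\xi)=\sum_k\Lambda\big((\id\otimes\omega_{\xi,e_k}\circ\pi_i)\Delta(x)\big)\otimes e_k
\]
defines an isometric corepresentation of the LCQG $B_i''$, and that
\[
\mathcal U(\pi(x)\otimes1)=(\pi\otimes\pi_i)(x)\,\mathcal U .
\]
Isometric corepresentations of a LCQG are unitary \cite{BDS}. So Theorem \ref{integral} applies to $\pi$.

In the second case, $(\pi\otimes\id)\Delta(x)=V(\pi(x)\otimes1)V^*$ for a faithful representation $\pi$ and a unitary $V\in\Mu(\Ko(H_\pi)\otimes A)$ \cite{Wmu}. Applying $\id\otimes\pi_l$, we see that the theorem applies again.
\end{proof}

\section{Locally compact quantum groups}

\begin{tm}\label{finite}
If $A_h$ has a Haar weight, then $(a_{ij})$ is the Cartan matrix of a finite-dimensional semisimple Lie algebra.
\end{tm}

Let $\hh_-=\{\lambda\in\hh:(\lambda,\alpha_i)\le0\text{ for all }i\}$.

\begin{lm}\label{contract}
For $\lambda\in\hh_-$ and $x\in A$, the elements $\Ad U_{t\lambda}(x)$ converge strictly, as $t\to+\infty$, to some $P_\lambda(x)\in\Mu(A)$ with $\e(P_\lambda(x))=\e(x)$. If $\lambda$ is interior to $\hh_-$, then the limit exists for all $x\in\Mu(A)$ and is equal to $P(x)$.
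\end{lm}
\begin{proof}
For $f\in C_0([0,\infty))$ and $g\in C_0(\hh)$, the automorphism $\Ad U_{t\lambda}$ sends $f(E_i)g$ to $f(e^{t(\lambda,\alpha_i)}E_i)g$. This is either constant in $t$, or tends to $f(0)g$ strictly in $\Mu(B_i)$, hence in $\Mu(A)$. Taking products and norm limits proves the statements for $x\in A$.

Let now $\lambda$ be interior, $x\in\Mu(A)$, and $a=P(a')a''$ with $a',a''\in A$. Such elements $a$ are dense in $A$. We have $\Ad U_{t\lambda}(x)a-\Ad U_{t\lambda}(xa')a''\to0$. So $\Ad U_{t\lambda}(x)a\to P(x)a$, and the same holds for $x^*$.
\end{proof}

\begin{prop}\label{faithful}
A Haar weight $\psi$ on $A$ is faithful. Thus, if one exists, $(A,\Delta)$ is a reduced $C^*$-algebraic quantum group in the sense of \cite{KV}.
\end{prop}
\begin{proof}
The set $J=\{x:\psi(x^*x)=0\}$ is equal to $\ker\pi_\psi$, so it is a proper closed ideal. By invariance, $(\id\otimes\omega)\Delta(J)\subset J$ for all $\omega\in A^*$. Hence $P(J)$ is a closed translation invariant ideal of $C_0(\hh)$. By Lemma \ref{contract}, $P(J)A\subset J$. So $P(J)\ne C_0(\hh)$, and therefore $P(J)=0$. For $x\in J$ we now get $\omega(x)=\e((\id\otimes\omega)\Delta(x))=0$ for all $\omega$. Thus $J=0$.

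The weight $\psi\circ R$ is a faithful left Haar weight, and the density conditions of \cite{KV} follow from cancellation.
\end{proof}

A morphism of LCQG intertwines the unitary antipodes and the scaling groups \cite{Kus,MRW}. Applying this to $B_i\subset\Mu(A)$, we see that those of $A$ are then the maps $R$ and $\tau$ of Theorem \ref{main}.

\begin{prop}\label{radford}
If $A$ has a Haar weight $\psi$, then there is $\mu=\sum\mu_i\alpha_i$, with all $\mu_i\ge0$, such that $\tau_t=\Ad U_{-t\mu}$. If $\mu=0$, then $\psi$ is a trace.
\end{prop}
\begin{proof}
Let $\varphi=\psi\circ R$, let $\sigma,\sigma'$ be the modular groups of $\varphi,\psi$, and let $\delta$ be the modular element. We use the uniqueness of Haar weights and the following relations from \cite{KV}:
\begin{gather*}
\Delta\sigma'_t=(\sigma'_t\otimes\tau_{-t})\Delta,\qquad\sigma_t=R\sigma'_{-t}R,\\
\sigma'_t=\Ad\delta^{\ii t}\circ\sigma_t,\qquad\psi=\varphi_\delta,\qquad\Delta(\delta)=\delta\otimes\delta .
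\end{gather*}
As $U_\lambda$ is group-like, $\psi\circ\Ad U_\lambda$ is a Haar weight. So it equals $c(\lambda)\psi$ for a character $c:\hh\to(0,\infty)$. Then $\sigma_t'(U_\lambda)=c(\lambda)^{\ii t}U_\lambda$, so $c$ is continuous. Thus for some $\mu\in\hh$,
\begin{equation}\label{mu}
\psi\circ\Ad U_\lambda=e^{-(\lambda,\mu)}\psi,\qquad\sigma'_t(U_\lambda)=e^{-\ii t(\lambda,\mu)}U_\lambda .
\end{equation}

\emph{Positivity of $\mu$.} Choose $x\ge0$ with $\psi(x)<\infty$ and $\e(x)\ne0$. Suppose that $\lambda\in\hh_-$ and $(\lambda,\mu)>0$. Then $\psi(\Ad U_{t\lambda}(x))\to0$. The extension of $\psi$ to $\pi_\psi(A)''$ is normal and faithful, so $P_\lambda(x)=0$. This contradicts Lemma \ref{contract}. Hence $(\lambda,\mu)\le0$ on $\hh_-$, which means that $\mu$ is a nonnegative combination of the $\alpha_i$.

\emph{The modular element.} By invariance, $\varphi\circ L_\lambda=\varphi$ and $\psi\circ L'_\lambda=\psi$. So \eqref{mu} gives $\psi\circ L_\lambda=e^{-(\lambda,\mu)}\psi$. Comparing with $\psi=\varphi_\delta$, we get $L_\lambda(\delta)=e^{(\lambda,\mu)}\delta$. As $\delta$ is group-like, this says that $\e_\lambda(\delta^{\ii t})=e^{\ii t(\lambda,\mu)}$, that is, $P(\delta^{\ii t})=U_{t\mu}$. It also gives $L'_\lambda(\delta)=L_\lambda(\delta)$, so $\Ad U_\lambda$ fixes $\delta^{\ii t}$. By Lemma \ref{contract},
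\[
\delta^{\ii t}=P(\delta^{\ii t})=U_{t\mu}.
\]

\emph{The modular groups.} In a one-dimensional system all $E_i$ vanish, so every character of $A$ is some $\e_\lambda$. By \eqref{mu}, $\e\circ\sigma'_t=\e_{-t\mu}$. Applying $\e\otimes\id$ to the first relation gives
\[
\sigma'_t=\tau_{-t}L_{-t\mu}.
\]
Since $RL_\lambda R=L'_{-\lambda}$, it follows that $\sigma_t=\tau_tL'_{-t\mu}$. All these automorphisms commute, so
\[
\Ad U_{t\mu}=\sigma'_t\sigma_{-t}=\tau_{-2t}\circ\Ad U_{-t\mu}.
\]
Thus $\tau_t=\Ad U_{-t\mu}$. If $\mu=0$, then $\sigma'$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
First apply Proposition \ref{radford} in rank one, with $A=B$. There $\mu\ne0$, because the trace of $B(L^2(\R))$ is finite only on compact operators and so is not densely defined on $B$. Hence the scaling group of $B_i$ satisfies $\tau_t(E_i)=e^{-c_it}E_i$ with $c_i>0$.

Now apply the proposition to $A_h$. It gives
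\[
\sum_jh_{ij}\mu_j=(\alpha_i,\mu)=c_i>0,\qquad\mu_i\ge0 .
\]
By Corollary \ref{cor-int}, $(a_{ij})$ is a generalized Cartan matrix. So $h_{ij}\le0$ for $i\ne j$, and hence all $\mu_i>0$. This is Vinberg's criterion for finite type \cite[Chapter 4]{Kac}. Explicitly, for real $t_i$,
\[
\sum_{i,j}h_{ij}\mu_i\mu_jt_it_j=\sum_ic_i\mu_it_i^2-\frac12\sum_{i,j}h_{ij}\mu_i\mu_j(t_i-t_j)^2,
\]
so $h$ is positive definite.
\end{proof}

\section{Examples}

\begin{example}
Let $(a_{ij})$ be a generalized Cartan matrix of affine or indefinite type, with $(d_ia_{ij})$ symmetric and $d_i>0$. Then $h=t(d_ia_{ij})$ satisfies \eqref{small} for small $t>0$. The operators \eqref{letters} are the analytic form of Feigin's homomorphisms for the corresponding quantum group \cite{Be}. So $A_h$ is a $C^*$-algebraic Borel part of a Kac--Moody quantum group. It has all the structure of Theorem \ref{main}, and by Theorem \ref{finite} it has no Haar weight, faithful or not.
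\end{example}

\begin{example}\label{ex-finite}
If $h$ is diagonal and $\hh$ is spanned by the $\alpha_i$, then $A_h$ is a tensor product of rank one algebras, and is a LCQG. If $(a_{ij})$ is of classical finite type, then the operators \eqref{letters} for a reduced word of the longest Weyl group element, together with the Cartan part, generate a von Neumann algebraic LCQG \cite{DJM}.
\end{example}

\begin{example}
Let
\[
h=t\begin{pmatrix}2&-m\\-m&2\end{pmatrix},\qquad m\in\R,\quad 0<t\max(2,|m|)<\pi/2 .
\]
For every $m$ we get a Hopf $C^*$-algebra with cancellation, in duality with itself and generated by two locally compact quantum groups. The values $m=0$ and $m=1$ are the types $A_1\times A_1$ and $A_2$. For $m=2,3,\dots$ there is no Haar weight. For every other real $m$ there is no invariant weight at all, and $A_h$ does not come from a manageable multiplicative unitary.
\end{example}

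\end{document}
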